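\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage[all]{xy}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cnstr}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}

\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Vect}{Vect}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
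\newcommand{\cN}{\mathcal{N}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Chb}{\mathrm{Ch}^{\mathrm{b}}}
\newcommand{\bChb}{\mathbf{Ch}^{\mathrm{b}}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\capCH}{{}_{\cap}\mathrm{CH}^{\Delta}}
\newcommand{\capZ}{{}_{\cap}\mathrm{Z}^{\Delta}}

\begin{document}

\title{The triangulated Bloch formula via excision}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Klein's Bloch formula for tensor triangular Chow groups and of the existence of his intersection product. An elementary excision property replaces the decomposition of subquotients into local categories, and the product is obtained without a monoidal structure on countable envelopes. The proof in codimension $p$ uses the triangulated Gersten conjecture in only $2p+1$ bidegrees, none of which involves negative $\rK$-groups. We also remove the compatibility assumption from Klein's comparison with the classical intersection product.
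\end{abstract}

\tableofcontents

\section{Introduction}

Balmer \cite{Bal13} attached Chow groups to a tensor triangulated category $\T$ with a dimension function, and Klein \cite{Kle13} identified them with the classical ones for perfect complexes on a non-singular variety. In \cite{Kle15}, Klein constructed an intersection product on certain subgroups $\capCH_{-p}(\T)$. He assumes that $\T$ is rigid, has a noetherian spectrum, and is the derived category of a tensor Frobenius pair satisfying a form of the Gersten conjecture. His main theorem is the \emph{triangulated Bloch formula}
\[\capCH_{-p}(\T) \cong \rH^p\bigl(\Spc(\T),\sK^{(0)}_p\bigr)~.\]
In this article we give a simpler proof of the formula (see Theorem \ref{bloch}) and a simpler construction of the resulting product
\[\capCH_{-p}(\T)\otimes\capCH_{-q}(\T)\to\capCH_{-p-q}(\T)\]
(see Definition \ref{product}).

The heart of the formula is that the $\rK$-theory presheaves of the subquotients $\T_{(l)}/\T_{(l-1)}$ of the dimension filtration are flasque sheaves. Klein proves this by computing them. He starts from Balmer's decomposition of the idempotent completed subquotients into local categories \cite[Theorem 3.24]{Bal07}, builds models for these categories, lifts the decomposition to the models, and takes the $\rK$-theory of the resulting infinite coproduct. We avoid the computation, and with it all four steps. Every pair $Z\subset Y$ of specialization closed subsets of $\Spc(\T)$ has $\rK$-groups $\KK_n(Y,Z)$, and these satisfy excision because a morphism $a\to b$ always factors through $a\otimes D(a)\otimes b$ (see Lemma \ref{excision}). Excision lets us extend sections by zero, and it also gives the sheaf axiom (see Proposition \ref{flasque}).

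For the product, Klein makes the countable envelope of a tensor Frobenius pair into a tensor Frobenius pair, which occupies the appendix of \cite{Kle15}. But idempotent completion only changes $\rK_0$, so it is enough to complete one of the two factors. The required pairing then comes from the functoriality of the envelope (see Construction \ref{pairing}).

Finally, we recover the usual product on a non-singular variety (see Theorem \ref{agreement}). As in \cite{Kle15}, this rests on theorems of Quillen and Grayson. Klein assumes here that the products in Waldhausen and Quillen $\rK$-theory are compatible. The appendix verifies this assumption; it is not needed for any of the results as he states them.

Let us indicate what is borrowed. The definitions and the plan of the construction are Klein's, after Quillen \cite{Qui73} and Grayson \cite{Gra78}, and the last step in the proof of Theorem \ref{bloch} is a shortened form of his. Excision itself is known. Balmer and Favi \cite{BF07} prove a version for restriction to open subsets. The categorical statement behind Lemma \ref{excision} is the ``second Noether isomorphism'' in Krause's article \cite{Kra23}, which also contains two proofs, one due to Vashaw, of the factorization property for $\otimes$-ideals. We prove it in full, since it takes only a few lines. The contribution here is to use it in place of the local decomposition, and to replace the monoidal envelope by a one-sided pairing.

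\section{Preliminaries}

\subsection{Tensor triangular geometry}

Let $\T$ be an essentially small tensor triangulated category with unit $\mathbb{I}$, spectrum $X=\Spc(\T)$ and supports $\supp(a)\subset X$ (see \cite{Bal05}). We suppose that $X$ is noetherian and that $\T$ is \emph{rigid}: there are an exact functor $D:\T^{\mathrm{op}}\to\T$ and natural isomorphisms $\Hom(a\otimes b,c)\cong\Hom(b,D(a)\otimes c)$. Idempotent completion is denoted by $(-)^\natural$. A functor has \emph{dense} image if every object of its target is a direct summand of an object in the image.

\begin{lma}\label{factor}
Every morphism $f:a\to b$ of $\T$ factors through $a\otimes D(a)\otimes b$.
\end{lma}
\begin{proof}
If $g:\mathbb{I}\to D(a)\otimes b$ is adjoint to $f:a\otimes\mathbb{I}\to b$, then $f$ is the composite of $a\otimes g$ with the counit of the adjunction.
\end{proof}

In particular $a$ is a summand of $a\otimes D(a)\otimes a$, so all thick $\otimes$-ideals are radical. Their classification therefore reads as follows.

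\begin{thm}[{see \cite[Theorem 4.10]{Bal05}}]\label{classification}
The map $Y\mapsto\T_Y:=\{a\in\T : \supp(a)\subset Y\}$ is an order isomorphism from the specialization closed subsets of $X$ to the thick $\otimes$-ideals of $\T$.
\end{thm}

We also use Verdier's criterion from the calculus of fractions.

\begin{lma}[{see \cite[II.2.3]{Ver96}, \cite[Proposition 10.2.6]{KS06}}]\label{verdier}
Let $\mathcal{S},\cN$ be thick subcategories of a triangulated category $\mathcal{D}$. If every morphism from an object of $\mathcal{S}$ to an object of $\cN$ factors through an object of $\mathcal{S}\cap\cN$, then $\mathcal{S}/(\mathcal{S}\cap\cN)\to\mathcal{D}/\cN$ is fully faithful.
\end{lma}

For $x\in X$, let $\dim(x)\in\mathbb{Z}_{\leq0}\cup\{-\infty\}$ be minus the Krull codimension of $\overline{\{x\}}$. For $l\in\mathbb{Z}$ put
\[X_{(l)}:=\{x\in X:\dim(x)\leq l\}\qquad\text{and}\qquad\T_{(l)}:=\T_{X_{(l)}}~.\]
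Thus $X_{(l)}=X$ for $l\geq0$, and every proper specialization of a point of $X_{(l)}$ lies in $X_{(l-1)}$.

\subsection{Frobenius pairs and their $\rK$-theory}

Our reference is \cite{Sch06}, whose items we number as in \cite{Kle15}. A \emph{Frobenius pair} $\bB=(\cB,\cB_0)$ is a fully faithful exact inclusion $\cB_0\subset\cB$ of small Frobenius categories that preserves projective-injective objects. Its \emph{derived category} is the Verdier quotient $\rD(\bB)=\underline{\cB}/\underline{\cB_0}$ of the stable categories. A \emph{map} $\bB\to\bB'$ is an exact functor $\cB\to\cB'$ that preserves projective-injective objects and sends $\cB_0$ into $\cB'_0$.

We view $\cB$ as a Waldhausen category, with the inflations as cofibrations and the morphisms inverted in $\rD(\bB)$ as weak equivalences. Its $\rK$-groups are denoted by $\rK^W_n(\bB)$; in particular $\rK^W_0(\bB)=\rK_0(\rD(\bB))$. In non-negative degrees, Schlichting's $\rK$-groups are
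\[\KK_0(\bB)=\rK_0\bigl(\rD(\bB)^\natural\bigr)\qquad\text{and}\qquad\KK_n(\bB)=\rK^W_n(\bB)\quad(n\geq1)~.\]

\begin{thm}[{see \cite[Theorems 11.7 and 11.10]{Sch06}}]\label{localization}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If a map of Frobenius pairs induces a fully faithful functor with dense image on derived categories, then it induces isomorphisms on all $\KK_n$.
\item If $\bB\to\bB'\to\bB''$ induces the inclusion of a thick subcategory followed by the corresponding Verdier quotient, then there is a natural long exact sequence
\[\cdots\to\KK_1(\bB')\to\KK_1(\bB'')\to\KK_0(\bB)\to\KK_0(\bB')\to\KK_0(\bB'')~.\]
\end{enumerate}
\end{thm}

A \emph{tensor Frobenius pair} is a Frobenius pair $\bA=(\cA,\cA_0)$ with a symmetric monoidal structure on $\cA$ for which every $a\otimes-$ is a map $\bA\to\bA$. The tensor product descends to $\rD(\bA)$ and makes it tensor triangulated. Klein imposes a pushout product axiom as well, which is automatic by Lemma~\ref{biexact}.

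\begin{conv}\label{standing}
In the rest of the article, $\bA$ is a tensor Frobenius pair such that $\T=\rD(\bA)$ is rigid and $X=\Spc(\T)$ is noetherian. All $\rK$-groups have degree $n\geq0$.
\end{conv}

\section{Excision and $\rK$-theory sheaves}

By a \emph{pair} $(Y,Z)$ we mean two specialization closed subsets $Z\subset Y$ of $X$. We write $(Y,Z)\subset(Y',Z')$ if $Y\subset Y'$ and $Z\subset Z'$. Let $\cA_Y\subset\cA$ be the full subcategory of objects whose image in $\T$ belongs to $\T_Y$. Then $(\cA_Y,\cA_Z)$ is a Frobenius pair with derived category $\T_Y/\T_Z$ (see \cite[Section 5.2]{Sch06}), and we set
\[\KK_n(Y,Z):=\KK_n\bigl((\cA_Y,\cA_Z)\bigr)~.\]
These groups are functorial for inclusions of pairs. For specialization closed subsets $W\subset Z\subset Y$, Theorem \ref{localization}(ii) gives a natural exact sequence
\begin{equation}\label{triple}
\cdots\to\KK_{n+1}(Y,Z)\to\KK_n(Z,W)\to\KK_n(Y,W)\to\KK_n(Y,Z)~.
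\end{equation}

\begin{lma}[Excision]\label{excision}
If $(Y,Z)\subset(Y',Z')$ and $Y\setminus Z=Y'\setminus Z'$, then $\KK_n(Y,Z)\to\KK_n(Y',Z')$ is an isomorphism for all $n$.
\end{lma}
\begin{proof}
The hypothesis says that $Z=Y\cap Z'$ and $Y'=Y\cup Z'$. By Lemma \ref{factor}, a morphism from $a\in\T_Y$ to $b\in\T_{Z'}$ factors through $a\otimes D(a)\otimes b$, which lies in $\T_Y\cap\T_{Z'}=\T_Z$. Hence
\[F:\T_Y/\T_Z\to\T_{Y'}/\T_{Z'}\]
is fully faithful by Lemma \ref{verdier}. It follows that the objects of $\T_{Y'}$ which become summands of objects in the image of $F$ form a thick subcategory. This subcategory contains $\T_Y$ and $\T_{Z'}$. As $\otimes$ is exact in each variable, the thick subcategory generated by these two $\otimes$-ideals is a $\otimes$-ideal, so it equals $\T_{Y\cup Z'}=\T_{Y'}$ by Theorem \ref{classification}. Thus $F$ has dense image and Theorem \ref{localization}(i) applies.
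\end{proof}

\begin{dfn}[{see \cite[Section 3]{Kle15}}]\label{sheaves}
For $l\in\mathbb{Z}$ and an open subset $U\subset X$ with complement $Z$, put
\[K^{(l)}_n(U):=\KK_n\bigl(X_{(l)}\cup Z,\,Z\bigr)\qquad\text{and}\qquad K^{(l/l-1)}_n(U):=\KK_n\bigl(X_{(l)}\cup Z,\,X_{(l-1)}\cup Z\bigr)~.\]
The inclusions of pairs make these into presheaves on $X$. Their sheafifications are denoted by $\sK^{(l)}_n$ and $\sK^{(l/l-1)}_n$.
\end{dfn}

\begin{rem}
Klein phrases the definition in terms of the categories $(\T/\T_Z)_{(l)}$. The support of $a$ in $\Spc(\T/\T_Z)=U$ is $\supp(a)\cap U$ (see \cite[Propositions 3.6 and 3.11]{Bal05}), so $(\T/\T_Z)_{(l)}=\T_{X_{(l)}\cup Z}/\T_Z$. His Frobenius pairs arise from ours by the completion $\bB\to\bB^\natural$ recalled in Section \ref{secproduct}. This does not change $\KK_n$, by Theorem \ref{localization}(i), so the two definitions give the same presheaves and localization sequences.
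\end{rem}

\begin{prop}\label{flasque}
For all $l$ and $n$, the presheaf $K^{(l/l-1)}_n$ is a flasque sheaf.
\end{prop}
\begin{proof}
Write $G_n$ for this presheaf. For $U$ open, let $U_l$ be the set of its points of dimension exactly $l$, and put $S_U:=X_{(l)}\setminus U_l$. \emph{Every} set between $X_{(l-1)}$ and $X_{(l)}$ is specialization closed; this applies to $S_U$ and to $X_{(l-1)}\cup U_l$. Excision gives $G_n(U)=\KK_n(X_{(l)},S_U)$, naturally in $U$. It also shows that the composite
\[\KK_n\bigl(X_{(l-1)}\cup U_l,X_{(l-1)}\bigr)\to\KK_n\bigl(X_{(l)},X_{(l-1)}\bigr)\to\KK_n\bigl(X_{(l)},S_U\bigr)\]
is an isomorphism, as both outer pairs have difference $U_l$. The second arrow is the restriction $G_n(X)\to G_n(U)$. Hence all restriction maps are surjective, in every degree $n$.

Now let $U,V$ be open. By this surjectivity, the sequences (\ref{triple}) yield a commutative diagram with exact rows
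\[\xymatrix{
0\ar[r]&\KK_n(S_V,S_{U\cup V})\ar[r]\ar[d]&G_n(U\cup V)\ar[r]\ar[d]&G_n(V)\ar[r]\ar[d]&0\\
0\ar[r]&\KK_n(S_{U\cap V},S_U)\ar[r]&G_n(U)\ar[r]&G_n(U\cap V)\ar[r]&0~.
}\]
Both pairs on the left have difference $U_l\setminus V_l$. So the left vertical map is an isomorphism, and the right square is cartesian. As $G_n(\emptyset)=0$, induction gives the sheaf axiom for all finite covers. This suffices because every open subset of $X$ is quasi-compact.
\end{proof}

\section{The Gersten condition and the triangulated Bloch formula}

\subsection{The Gersten condition}

Applying (\ref{triple}) to $Z\subset X_{(l-1)}\cup Z\subset X_{(l)}\cup Z$ for all closed $Z$, we get an exact sequence of presheaves. It sheafifies to an exact sequence
\begin{equation}\label{les}
\cdots\to\sK^{(l/l-1)}_{n+1}\to\sK^{(l-1)}_n\to\sK^{(l)}_n\to\sK^{(l/l-1)}_n~.
\end{equation}

\begin{dfn}[{cf.\ \cite[Section 4.1]{Kle15}}]\label{gersten}
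The \emph{triangulated Gersten conjecture in bidegree $(l,n)$} is the statement that $\sK^{(l-1)}_n\to\sK^{(l)}_n$ is zero. We say that $\bA$ \emph{satisfies $(\mathrm{G}_p)$} if this statement holds whenever
\[l\leq0\leq n\qquad\text{and}\qquad n-l\in\{p-1,p\}~.\]
\end{dfn}

\begin{rem}
For $p\geq0$, condition $(\mathrm{G}_p)$ concerns $2p+1$ bidegrees. They all lie in the rectangle $-p-2\leq l\leq0$, $-1\leq n\leq p$ in which Klein assumes the conjecture. His hypothesis therefore implies ours.
\end{rem}

\subsection{The Bloch formula}

By Proposition \ref{flasque}, the group of global sections of $\sK^{(l/l-1)}_0$ is Balmer's cycle group
\[\mathrm{Z}^\Delta_l(\T)=\rK_0\bigl((\T_{(l)}/\T_{(l-1)})^\natural\bigr)~.\]

\begin{dfn}[{see \cite[Section 4.2]{Kle15}}]\label{chow}
Let $\beta:\sK^{(l)}_0\to\sK^{(l/l-1)}_0$ be the map in (\ref{les}), and let $R_l\subset\mathrm{Z}^\Delta_l(\T)$ be the image of $\ker\bigl(\rK_0(\T_{(l)}^\natural)\to\rK_0(\T_{(l+1)}^\natural)\bigr)$. The \emph{$\cap$-cycle group} and the \emph{$\cap$-Chow group} of dimension $l$ are
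\[\capZ_l(\T):=\Gamma(X,\im\beta)\subset\mathrm{Z}^\Delta_l(\T)\qquad\text{and}\qquad\capCH_l(\T):=\capZ_l(\T)/R_l~.\]
\end{dfn}

\begin{thm}[Triangulated Bloch formula]\label{bloch}
Let $\bA$ be as in Convention \ref{standing} and let $p\in\mathbb{Z}$. If $\bA$ satisfies $(\mathrm{G}_p)$, then
\[\capCH_{-p}(\T)\cong\rH^p\bigl(\Spc(\T),\sK^{(0)}_p\bigr)~,\]
where the right side is read as zero for $p<0$.
\end{thm}
\begin{proof}
For $p<0$ we have $\T_{(-p)}=\T_{(-p-1)}$ and the left side vanishes too. Let $p\geq0$. The Gersten conjecture in bidegree $(-p,0)$ says that $\beta$ is injective, so $\beta$ identifies
\begin{equation}\label{cycles}
\Gamma\bigl(X,\sK^{(-p)}_0\bigr)\cong\capZ_{-p}(\T)~.
\end{equation}
This settles the case $p=0$, since $\T_{(0)}=\T_{(1)}$ and hence $R_0=0$.

Let $p\geq1$. For $-p<l\leq0$, condition $(\mathrm{G}_p)$ cuts a short exact sequence
\[0\to\sK^{(l)}_{p+l}\to\sK^{(l/l-1)}_{p+l}\to\sK^{(l-1)}_{p+l-1}\to0\]
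out of (\ref{les}). Together these form an exact sequence
\begin{equation}\label{resolution}
0\to\sK^{(0)}_p\to\sK^{(0/-1)}_p\to\cdots\to\sK^{(-p+1/-p)}_1\xrightarrow{\ \partial\ }\sK^{(-p)}_0\to0
\end{equation}
whose $p$ middle terms are flasque. Therefore $\rH^p(X,\sK^{(0)}_p)\cong\coker\Gamma(\partial)$. As $K^{(-p+1/-p)}_1$ is already a sheaf, $\Gamma(\partial)$ is the composite
\[\KK_1\bigl(X_{(-p+1)},X_{(-p)}\bigr)\to\rK_0\bigl(\T_{(-p)}^\natural\bigr)\to\Gamma\bigl(X,\sK^{(-p)}_0\bigr)~.\]
By (\ref{triple}), the image of the first arrow is the kernel of $\rK_0(\T_{(-p)}^\natural)\to\rK_0(\T_{(-p+1)}^\natural)$. Hence (\ref{cycles}) carries the image of $\Gamma(\partial)$ onto $R_{-p}$, which proves the theorem.
\end{proof}

\section{The intersection product}\label{secproduct}

We need pairings $\sK^{(0)}_p\otimes\sK^{(0)}_q\to\sK^{(0)}_{p+q}$. By \cite[Section 1.5]{Wal85}, a functor $\otimes:\cB\times\cB'\to\cB''$ of Waldhausen categories induces natural pairings on $\rK$-groups if it is \emph{biexact}. This means that it is exact in each variable and that, for cofibrations $a\rightarrowtail a'$ and $b\rightarrowtail b'$, the map
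\[P:=(a'\otimes b)\amalg_{a\otimes b}(a\otimes b')\to a'\otimes b'\]
is a cofibration.

\begin{lma}\label{biexact}
Let $\bB,\bB',\bB''$ be Frobenius pairs. A functor $\otimes:\cB\times\cB'\to\cB''$ that is a map of Frobenius pairs in each variable is biexact.
\end{lma}
\begin{proof}
Maps of Frobenius pairs are exact functors of Waldhausen categories. With $a''=a'/a$, the map $P\to a'\otimes b'$ is the middle component of a morphism of conflations
\[\bigl(a\otimes b'\rightarrowtail P\twoheadrightarrow a''\otimes b\bigr)\longrightarrow\bigl(a\otimes b'\rightarrowtail a'\otimes b'\twoheadrightarrow a''\otimes b'\bigr)~.\]
The outer components are inflations, and so is the middle one by the five lemma for exact categories \cite[Corollary 3.2]{Buh10}.
\end{proof}

Applied to $(\cA,\cA_Z)$, the lemma already gives the pairings for $p,q\geq1$. To include degree zero, we recall the usual, non-monoidal, model for idempotent completion (see \cite[Appendix B]{Kel90} and \cite[Sections 4 and 5.2]{Sch06}).

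The \emph{countable envelope} $\rC\cB$ of a Frobenius category $\cB$ consists of the sequences of inflations $e=(e_0\rightarrowtail e_1\rightarrowtail\cdots)$, viewed as ind-objects. It is a Frobenius category. Up to isomorphism its conflations are the termwise ones, and its projective-injective objects are the summands of sequences of projective-injective objects. The Frobenius pair $\rC\bB=(\rC\cB,\rC\cB_0)$ is functorial in $\bB$. Its derived category is idempotent complete and contains $\rD(\bB)$ as a full subcategory, by means of the constant sequences. Restricting to the objects of $\rC\cB$ that become summands of objects of $\rD(\bB)$, one obtains a functorial Frobenius pair $\bB^\natural$ with $\rD(\bB^\natural)\simeq\rD(\bB)^\natural$. By Theorem \ref{localization}(i), we have $\rK^W_n(\bB^\natural)=\KK_n(\bB)$ for all $n\geq0$.

\begin{cnstr}\label{pairing}
Let $U\subset X$ be open with complement $Z$, and put $\bB=(\cA,\cA_Z)$, so that $K^{(0)}_n(U)=\KK_n(\bB)$. For $e$ in $\bB^\natural$ and $b$ in $\bB$, set
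\[e\otimes b:=(e_0\otimes b\rightarrowtail e_1\otimes b\rightarrowtail\cdots)~.\]
For fixed $b$, this is the map $\bB^\natural\to\bB^\natural$ induced by $-\otimes b:\bB\to\bB$, and it is natural in $b$. For fixed $e$, it is a map $\bB\to\bB^\natural$, because every $e_i\otimes-$ preserves conflations, projective-injective objects and $\cA_Z$. Lemma \ref{biexact} thus gives pairings $\rK^W_p(\bB^\natural)\otimes\rK^W_q(\bB)\to\rK^W_{p+q}(\bB^\natural)$. For $p\geq0$ and $q\geq1$ they read
\begin{equation}\label{kpairing}
\KK_p(\bB)\otimes\KK_q(\bB)\to\KK_{p+q}(\bB)~.
\end{equation}
For $p\geq1$ and $q=0$ we define (\ref{kpairing}) by using $b\otimes e$ instead, and for $p=q=0$ by the tensor product of $(\T/\T_Z)^\natural$. The formulas do not involve $Z$, so the pairings commute with restriction. They sheafify to maps
\[\mu:\sK^{(0)}_p\otimes_{\mathbb{Z}}\sK^{(0)}_q\to\sK^{(0)}_{p+q}~.\]
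\end{cnstr}

\begin{dfn}\label{product}
Let $p,q\geq0$ and suppose that $\bA$ satisfies $(\mathrm{G}_p)$, $(\mathrm{G}_q)$ and $(\mathrm{G}_{p+q})$. The \emph{intersection product}
\[\alpha:\capCH_{-p}(\T)\otimes\capCH_{-q}(\T)\to\capCH_{-p-q}(\T)\]
is the map that corresponds under Theorem \ref{bloch} to the cup product followed by $\mu$:
\[\rH^p\bigl(X,\sK^{(0)}_p\bigr)\otimes\rH^q\bigl(X,\sK^{(0)}_q\bigr)\to\rH^{p+q}\bigl(X,\sK^{(0)}_p\otimes_{\mathbb{Z}}\sK^{(0)}_q\bigr)\to\rH^{p+q}\bigl(X,\sK^{(0)}_{p+q}\bigr)~.\]
\end{dfn}

\begin{rem}
This is the product of \cite[Section 5]{Kle15}. Klein uses the functor $(e,f)\mapsto(e_i\otimes f_i)_i$ on $\bB^\natural\times\bB^\natural$. It restricts to ours when one sequence is constant, and it induces the tensor product of $(\T/\T_Z)^\natural$. By the naturality of Waldhausen's pairings, it gives the same maps (\ref{kpairing}).
\end{rem}

\section{Example: non-singular algebraic varieties}

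Let $X$ be a non-singular separated scheme of finite type over a field. For an idempotent complete exact category $\cE$, let $\bChb(\cE)$ be the Frobenius pair of bounded complexes and acyclic bounded complexes, with the degreewise split conflations. We take $\bA=\bChb(\Vect X)$, the strict perfect complexes. Tensoring with such a complex preserves degreewise split sequences, contractible complexes and acyclic complexes, so $\bA$ is a tensor Frobenius pair. Coherent sheaves on $X$ have finite resolutions by vector bundles, whence $\T\simeq\rD^{\mathrm{perf}}(X)\simeq\Db(\Coh X)$. This category is rigid, and its spectrum is $X$ with the usual supports (see \cite[Corollary 5.6]{Bal05}).

Let us state the classical results that we use. Write $M^c(U)\subset\Coh U$ for the sheaves with support of codimension $\geq c$. Write $\mathcal{F}_n$ for the sheaf associated to Quillen's groups $U\mapsto\rK_n(\Vect U)=\rK_n(\Coh U)$. These groups carry the product of \cite[Section 9]{Wal78}, induced by the tensor product of vector bundles. Sign conventions for resolutions and products are those of \cite{Gra78}.

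\begin{thm}[Quillen, Grayson]\label{classical}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For $c,n\geq0$, the map $\rK_n(M^{c+1}(U))\to\rK_n(M^c(U))$ vanishes after sheafification in $U$ \cite[\S7, 5.8 and 5.11]{Qui73}.
\item The group $\rK_0(M^p(X)/M^{p+1}(X))$ is the group of cycles of codimension $p$, and the image of $\rK_1(M^{p-1}(X)/M^p(X))$ in it consists of the cycles rationally equivalent to zero. The Gersten resolution of $\mathcal{F}_p$ therefore gives $\CH^p(X)\cong\rH^p(X,\mathcal{F}_p)$ \cite[\S7, 5.14 and 5.19]{Qui73}.
\item Under these isomorphisms, the product $\rH^p(X,\mathcal{F}_p)\otimes\rH^q(X,\mathcal{F}_q)\to\rH^{p+q}(X,\mathcal{F}_{p+q})$ is $(-1)^{pq}$ times the usual intersection product \cite{Gra78}.
\end{enumerate}
\end{thm}

The translation into our setting follows \cite[Section 3.2]{Kle13}. For $Y$ specialization closed, let $\cM_Y\subset\Coh X$ be the Serre subcategory of sheaves supported in $Y$.

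\begin{lma}\label{dictionary}
For all pairs $(Y,Z)$ there are isomorphisms $\KK_n(Y,Z)\cong\rK_n(\cM_Y/\cM_Z)$, compatible with inclusions of pairs and with localization sequences.
\end{lma}
\begin{proof}
Let $\cN$ be a Serre subcategory of an abelian category $\cM$. Suppose that for each subobject $N\subset M$ with $N\in\cN$, some morphism from $M$ to an object of $\cN$ is injective on $N$. Then $\Db(\cN)$ is equivalent to the subcategory of $\Db(\cM)$ of complexes with homology in $\cN$, and the quotient is $\Db(\cM/\cN)$ (see \cite[Section 1.15]{Kel99}). Every inclusion $\cM_Z\subset\cM_Y$ satisfies the hypothesis: by the Artin--Rees lemma we can use $M\to M/I^rM$, where $I$ is the annihilator of $N$ and $r\gg0$. Hence the natural maps of Frobenius pairs
\[(\cA_Y,\cA_Z)\to\bigl(\Chb_Y(\cM_X),\Chb_Z(\cM_X)\bigr)\leftarrow\bigl(\Chb(\cM_Y),\Chb_Z(\cM_Y)\bigr)\to\bChb(\cM_Y/\cM_Z)\]
induce equivalences of derived categories. Here a subscript on $\Chb$ restricts the support of the homology. The bounded derived category of an abelian category is idempotent complete \cite[Corollary 2.10]{BS01}, and the Waldhausen $\rK$-theory of $\bChb(\cE)$ is naturally equivalent to the Quillen $\rK$-theory of $\cE$ \cite[Theorems 1.11.2 and 1.11.7]{TT90}. This gives the isomorphisms. They come from natural maps of $\rK$-theory spaces, so they respect the localization sequences.
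\end{proof}

\begin{thm}\label{agreement}
The pair $\bA=\bChb(\Vect X)$ satisfies $(\mathrm{G}_p)$ for all $p$, and $\capCH_{-p}(\T)\cong\CH^p(X)$. Under these isomorphisms, the product $\alpha$ in codimensions $p,q\geq0$ is $(-1)^{pq}$ times the usual intersection product.
\end{thm}
\begin{proof}
Let $U$ be open with complement $Z$. Since $\cM_{X_{(-c)}\cup Z}/\cM_Z\simeq M^c(U)$, Lemma \ref{dictionary} identifies (\ref{les}) with Quillen's sheafified localization sequence. So $(\mathrm{G}_p)$ holds by Theorem \ref{classical}(i). The map $\beta$ is onto, because a Serre quotient is surjective on $\rK_0$. It follows that $\capZ_{-p}(\T)$ is the group of all cycles of codimension $p$, that $R_{-p}$ is rational equivalence, and that (\ref{resolution}) is the Gersten resolution. Theorem \ref{bloch} thus specializes to the isomorphism of Theorem \ref{classical}(ii).

By Theorem \ref{classical}(iii), it remains to see that the isomorphisms $\KK_n(X,Z)\cong\rK_n(\Vect U)$ respect products. Put $\bB=(\cA,\cA_Z)$. As $\rD(\bB)\simeq\Db(\Coh U)$ is idempotent complete, (\ref{kpairing}) is in all degrees Waldhausen's product for $\otimes:\bB\times\bB\to\bB$. The isomorphisms in question are induced by
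\[\bB\to\mathcal{C}_U\leftarrow\Vect U~,\]
followed by the comparison of the Waldhausen and Quillen $\rK$-groups of $\Vect U$. Here $\mathcal{C}_U$ is the category of bounded complexes of vector bundles on $U$, with degreewise inflations as cofibrations and quasi-isomorphisms as weak equivalences. The two arrows, restriction and inclusion in degree zero, commute with tensor products. The last comparison respects products by Proposition \ref{compare}.
\end{proof}

\appendix
\section{The products in Waldhausen and Quillen $\rK$-theory}

The following fact is presumably known to experts. We include a proof because it supplies the hypothesis left open in \cite[Section 6]{Kle15}. Both products below are formed with the same sign convention for smash products of homotopy classes.

\begin{prop}\label{compare}
Let $\cE$ be an exact category with a symmetric monoidal structure that is exact in each variable. The isomorphism $\rK^W_*(\cE)\cong\rK_*(\cE)$ of \cite[Section 1.9]{Wal85} takes the product of \cite[Section 1.5]{Wal85} to that of \cite[Section 9]{Wal78}.
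\end{prop}
\begin{proof}
The weak equivalences are the isomorphisms, so we may replace the $S_\bullet$-construction by its simplicial set of objects $s_\bullet$ (see \cite[Section 1.4]{Wal85}). The two products are then induced by the horizontal maps, given by $\otimes$, in the diagram
\[\xymatrix{
|s_\bullet\cE|\wedge|s_\bullet\cE|\ar[r]\ar[d]_{h\wedge h}&|s_\bullet S_\bullet\cE|\ar[d]^{h_2}\\
BQ\cE\wedge BQ\cE\ar[r]&BQQ\cE~.
}\]
The groups $\pi_{n+2}$ of the spaces on the right are $\rK^W_n(\cE)$ and $\rK_n(\cE)$, and both products have unit $[\mathbb{I}]$. A square of the double category $QQ\cE$ is represented by a $3\times3$ diagram with rows and columns of the form $\cdot\twoheadleftarrow\cdot\rightarrowtail\cdot$, each of whose four small squares extends to a $3\times3$ diagram of conflations (see also \cite[Section IV.6]{Wei13}).

The comparison map $h$ is defined on the edgewise subdivision of $s_\bullet\cE$, which has the same realization. An $m$-simplex of the subdivision is an array $(a_{ij})_{0\leq i\leq j\leq 2m+1}$, and $h$ sends it to the chain of subquotients
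\[a_{m,m+1}\to a_{m-1,m+2}\to\cdots\to a_{0,2m+1}\]
in $Q\cE$, whose arrows are $a_{i,j}\twoheadleftarrow a_{i-1,j}\rightarrowtail a_{i-1,j+1}$. Define $h_2$ by subdividing in both directions and applying this rule to both pairs of indices of an array $(a_{ij,kl})$. Such an array is exact in each pair of indices, which provides the required diagrams of conflations. The square commutes, since both composites send $(a,b)$ to the tensor product of the chains $h(a)$ and $h(b)$.

Let $h_*,\theta:\rK^W_*(\cE)\to\rK_*(\cE)$ be the maps induced by $h$ and $h_2$. The diagram says that $\theta(xy)=h_*(x)h_*(y)$. Taking $x=[\mathbb{I}]$, for which $h_*(x)=[\mathbb{I}]$, we find $\theta=h_*$. Hence $h_*$ is multiplicative.
\end{proof}

\end{document}
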